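\documentclass[a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\cT{\mathcal{T}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\normalsize\bf GENERIC WAVE BREAKING AND FAILURE OF SMALL DATA GLOBAL EXISTENCE FOR THE FORNBERG-WHITHAM EQUATION}
\author{Claude}
\date{Autonomous unpublished manuscript}
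\maketitle

\begin{abstract}
We study strong solutions of the Fornberg-Whitham equation on the real line. It has been an open question whether the nonlocal dispersion keeps small solutions smooth for all time. We prove that it does not, however high the Sobolev norm in which smallness is measured. For every $s>3/2$ and every small $\delta>0$, there is a smooth compactly supported datum of $H^s$-norm at most $\delta$ whose solution breaks before the time $C\delta^{-6}\log(1/\delta)$. Moreover, the data which lead to wave breaking form an open and dense subset of $H^s(\R)$. The singularity is caused by a small, slowly moving envelope soliton, whose mean drift traps the characteristics and compresses them at an exponential rate.
\end{abstract}

\noindent
{\bf Keywords:} Fornberg-Whitham equation, wave breaking, small data, generic blow-up, envelope soliton, modified energy.

\noindent
{\bf 2020 Mathematics Subject Classification:} 35B44, 35Q53, 35Q35.

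\section{Introduction}

The subject of this paper is the Cauchy problem for the Fornberg-Whitham equation
\begin{align}\label{FW}
\begin{split}
u_t+uu_x+\frac12\int_{\R}e^{-|x-x'|}u_x(x',t)\,dx'&=0,\quad x\in\R,\ t>0,\\
u(x,0)&=u_0(x),\quad x\in\R.
\end{split}
\end{align}
The version with general coefficients in \cite{FI} reduces to \eqref{FW} by rescaling $x$, $t$ and $u$. The nonlocal term equals $Ku_x$ with $K:=(1-\p_x^2)^{-1}$, so that the dispersion relation is
\[
\omega(\xi):=\frac{\xi}{1+\xi^2}.
\]
For $u_0\in H^s(\R)$ with $s>3/2$, there is a unique strong solution on a maximal interval $[0,T^*(u_0))$. If $T^*(u_0)<\infty$, then the solution stays bounded while its slope becomes unbounded from below. This is called wave breaking.

Whitham \cite{W67} proposed \eqref{FW} as a model for this phenomenon; see also \cite{FW78}. After a formal argument of Seliger \cite{S68}, rigorous breaking criteria were given in \cite{NS94,CE98}. Further criteria appear in \cite{Ha17,It,SSWZ} and, very recently, in \cite{BNR,Lee,CYY}. Self-similar breaking for a related family of equations is described in \cite{SW}. To our knowledge, all these results start from a slope which is already steep enough for the Burgers nonlinearity to dominate. For the underlying Riccati argument, the square of the slope has to exceed the amplitude. A concentrated bump can achieve this while being small in $H^s$ for $s$ close to $3/2$. Data which are small in $H^s$ with $s>5/2$ cannot, because $\|u_0'\|_{L^\infty}^2\le2\|u_0\|_{L^\infty}\|u_0''\|_{L^\infty}$.

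The available evidence on small smooth data has pointed towards global existence. The equation has smooth solitary waves, whose orbital stability is studied in \cite{DLL}. Itasaka \cite{It} proved small data global existence when $uu_x$ is replaced by $u^{p-1}u_x$ with $p\ge5$. H\"ormann and Okamoto \cite{HO} observed numerically that small periodic solutions seem to exist forever. They listed as open problems both global existence for generic data of small Sobolev norm and wave breaking in more generic cases. Fukuda and Itasaka \cite{FI} proved global existence and found the asymptotic profiles of small solutions when a viscosity term $\mu u_{xx}$ is added, and they pointed out that no global existence theorem was known for \eqref{FW} itself.

Our first result shows that small data global existence in $H^s(\R)$ is false for every $s$.

\begin{thm}\label{main1}
Let $s>3/2$. There exist $C,\delta_0>0$ with the following property. For every $\delta\in(0,\delta_0]$ there is $\varphi\in C_c^\infty(\R)$ with $\|\varphi\|_{H^s}\le\delta$ such that the solution of \eqref{FW} with $u_0=\varphi$ breaks at a time
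\[
T^*(\varphi)\le C\delta^{-6}\log(1/\delta).
\]
Up to this time it satisfies $\|u(\cdot,t)\|_{L^\infty}\le C\delta^2$.
\end{thm}

Our second result says that breaking is the generic behavior, for data of any size.

\begin{thm}\label{main2}
Let $s>3/2$. The set $\{u_0\in H^s(\R);\ T^*(u_0)<\infty\}$ is open and dense in $H^s(\R)$. More precisely, for every $u_0\in H^s(\R)$ and $\delta\in(0,\delta_0]$ there is $\varphi\in C_c^\infty(\R)$ such that
\[
\|\varphi\|_{H^s}\le\delta,\qquad T^*(u_0+\varphi)\le C\delta^{-6}\log(1/\delta),
\]
where $C$ and $\delta_0$ depend only on $s$.
\end{thm}

\begin{cor}
For $s>3/2$, the data in $H^s(\R)$ with a global strong solution form a closed, nowhere dense set. In particular, every smooth solitary wave is a limit in $H^s(\R)$ of data whose solutions break.
\end{cor}

\begin{rem}
Let $u^\mu$ be the smooth solution of the viscous equation of \cite{FI} with the datum $\varphi$ of Theorem~\ref{main1}, and let $T>T^*(\varphi)$. Then $\sup_{t\le T}\|u^\mu_x(\cdot,t)\|_{L^\infty}\to\infty$ as $\mu\to0$. Otherwise the $H^3$ energy estimate would be uniform along a sequence $\mu\to0$, and a limit would be a strong solution of \eqref{FW} on $[0,T]$.
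\end{rem}

\begin{rem}
The $L^1$-norm of our data does not tend to zero with $\delta$. The theorems therefore do not decide global existence for data which are small in $L^1\cap H^s$, nor on a fixed torus. We also do not claim that the bound on $T^*$ is optimal.
\end{rem}

Let us describe the mechanism. The group velocity $\omega'$ vanishes at $\xi=1$, and the modulation equation at this wave number is the focusing cubic Schr\"odinger equation. Hence there is an approximate envelope soliton of amplitude $\e$, width $\e^{-1}$ and $H^s$-norm of order $\e^{1/2}$, whose speed is only of order $\e^2$. The characteristics inside it have a mean velocity (mean flow plus Stokes drift) of the same order. At one point on the front of the soliton the two velocities agree. Nearby characteristics converge to this point at the rate $\lambda\e^3$, where $\lambda=\sqrt3$. Since $\omega'(\xi)\to0$ as $\xi\to\infty$, short waves cannot escape from it. We show that a narrow perturbation placed there grows essentially like $e^{\lambda\e^3t}$ in $L^\infty$, but at most like $e^{3\lambda\e^3t/4}$ in $L^2$. These two rates are incompatible with the upper bound for $u_x$ which every strong solution satisfies.

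The main difficulty is the $L^2$-estimate. We need it for a time of order $\e^{-3}\log(1/\e)$, far beyond the usual time $\e^{-2}$ of the Schr\"odinger approximation (cf.~\cite{DH}), and with an explicit rate smaller than $\lambda$. We obtain it from a modified energy. Its ingredients come from several sources: the wave action \cite{Hay} and its analogue for modulated Fourier expansions \cite{CHL}, normal forms and modified energies \cite{Sh,HITW}, Weinstein's coercivity estimate \cite{We}, and local smoothing \cite{KPV}. Modulated pulses for quasilinear wave equations were constructed in \cite{GS}. The amplification of a short wave by Lagrangian deformation is a known source of norm inflation in fluid equations \cite{BL}, and the trapping point is a horizon in the sense of \cite{Un}.

Section 2 collects properties of the lifespan. In Section 3 we construct the approximate solution and find the trapping point. The modified energy is built in Section 4, and the $L^2$-estimate is proved in Section 5. Section 6 contains the proofs of the main theorems.

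\medskip
\noindent{\bf Notations.} We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(\R)$, and $\la X\ra:=(1+X^2)^{1/2}$. The Fourier transform is unitary, $D$ is $-i$ times the space derivative, and $K(\xi):=(1+\xi^2)^{-1}$. For operators, $O(\e^k)$ refers to the $L^2$ operator norm, and $O(\e^\infty)$ means $O(\e^k)$ for every $k$. A function inside a product of operators acts by multiplication; thus $\p_y\circ a$ is the map $g\mapsto(ag)_y$. Constants $C,\kappa>0$ are independent of $\e$ and $t$. They may depend on the integer $M$ of Section 3 and on the chosen cut-off functions. Dependence on the parameter $\nu$ is always indicated. The number $\e>0$ is taken sufficiently small after all these choices.

\section{Basic Properties of the Lifespan}

We use the following known local theory (see \cite{HT,Ha17} and the survey \cite{Ho}). For real $u_0\in H^s(\R)$ with $s>3/2$, there is a unique maximal solution in $C^0([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1})$. Its $L^2$-norm is conserved. If $T^*<\infty$, then $\|u_x(\cdot,t)\|_{L^\infty}$ is unbounded on $[0,T^*)$. In particular, $T^*$ does not depend on $s$.

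The first lemma is the classical Riccati argument. For one-sided bounds of this type, see also \cite{GN}.

\begin{lem}\label{ric}
We have $\|u(\cdot,t)\|_{L^\infty}\le\|u_0\|_{L^\infty}+\frac t2\|u_0\|$. Suppose that $|u|\le L$ for $t\in[0,T]\cap[0,T^*)$. Then on this interval
\begin{equation}\label{upper}
u_x\le\max\{\sup u_0',\sqrt{2L}\}.
\end{equation}
If moreover $u_x(x_1,t_1)\le-\max\{2\sqrt L,2/\tau\}$ for some $x_1$, $t_1$ and $\tau>0$ with $t_1+\tau\le T$, then $T^*\le t_1+\tau$.
\end{lem}

\begin{proof}
Along a characteristic $\dot x=u(x,t)$ we have $\ddot x=-Ku_x$. The kernel of $K\p_x$ has $L^2$-norm $1/2$, which gives the first claim. Now differentiate with respect to the starting point and use $-Ku_{xx}=u-Ku$. This shows that $q(t):=u_x(x(t),t)$ satisfies
\[
\dot q=-q^2+u-Ku\le-q^2+2L.
\]
The bound \eqref{upper} follows. If $q(t_1)\le-2\sqrt L$, then $\dot q\le-q^2/2$ from then on, so $q$ cannot stay finite up to the time $t_1+2/|q(t_1)|$.
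\end{proof}

Consequently, if $T^*<\infty$, then $u$ is bounded, $u_x$ is bounded above, and $u_x$ is unbounded below. Next, we show that breaking persists under very weak perturbations.

\begin{lem}\label{usc}
Let $u_0,u_0^n\in H^s(\R)$ with $s>3/2$. Assume that $(u_0^n)$ is bounded in $L^2\cap L^\infty$ and converges to $u_0$ in $L^2_{\rm loc}$. Then $\limsup_{n\to\infty}T^*(u_0^n)\le T^*(u_0)$.
\end{lem}

\begin{proof}
Suppose that, along a subsequence, $T^*(u_0^n)>T:=T^*(u_0)+\tau$ for some $\tau>0$. By Lemma~\ref{ric}, the solutions $u^n$ and $u$ are bounded by one constant $L$ for $t\le T$. Choose $t_1<T^*(u_0)$ with $\inf_xu_x(x,t_1)<-\max\{2\sqrt L,2/\tau\}$.

Put $v:=u^n-u$ and $\varrho:=e^{-|x|/2}$. Then
\[
\frac d{dt}\int\varrho v^2dx=\int\varrho'\Bigl(uv^2+\frac23v^3\Bigr)dx-\int\varrho u_xv^2dx-2\int\varrho vKv_x\,dx .
\]
The kernel of $K\p_x$ decays like $e^{-|x|}$, so this operator is bounded on $L^2(\varrho\,dx)$. Gronwall's inequality gives $u^n(t_1)\to u(t_1)$ in $L^2_{\rm loc}$. A lower bound for the derivative is preserved under this convergence. Hence $\inf_xu^n_x(x,t_1)<-\max\{2\sqrt L,2/\tau\}$ for large $n$. Lemma~\ref{ric} then gives $T^*(u_0^n)\le t_1+\tau<T$, a contradiction.
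\end{proof}

\section{Approximate Solution and Basic Estimates}

In this section, we construct the envelope soliton and study its characteristics. Fix an integer $M\ge50$ and set
\[
c:=\tfrac32\e^2,\quad \Omega:=\tfrac12-\tfrac54\e^2,\quad y:=x-ct,\quad X:=\e y,\quad\theta:=y-\Omega t,\quad A(X):=\tfrac{\sqrt3}2\sech X.
\]
Note that $\Omega+c=\frac12+\frac14\e^2$. From now on we use the variables $(y,t)$, in which the equation is
\begin{equation}\label{mov}
u_t+\p_y\bigl((K-c)u+\tfrac12u^2\bigr)=0.
\end{equation}

A \emph{profile} is a finite sum $V=\sum_jV_j(X)e^{ij\theta}$ with Schwartz coefficients. We call $V_je^{ij\theta}$ its $j$-th harmonic. On profiles, $\p_t=-\Omega\p_\theta$ and $\p_y=\p_\theta+\e\p_X$. An \emph{$O(\e^k)$ profile} has a bounded number of harmonics, with $\e^{-k}V_j$ bounded in the Schwartz space. As a function of $y$, it is $O(\e^{k-1/2})$ in every Sobolev space.

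We shall use the operators
\[
L_+:=1-\p_X^2-6\sech^2X,\qquad L_-:=1-\p_X^2-2\sech^2X.
\]
Their kernels are spanned by $A'$ and $A$, respectively. By \cite{We}, all real $\psi_1,\psi_2\in H^1(\R)$ satisfy
\begin{equation}\label{wein}
\la L_+\psi_1,\psi_1\ra+\la L_-\psi_2,\psi_2\ra+C\bigl(\la\psi_1,A\ra^2+\la\psi_1,A'\ra^2+\la\psi_2,A\ra^2\bigr)\ge\kappa\bigl(\|\psi_1\|_{H^1}^2+\|\psi_2\|_{H^1}^2\bigr).
\end{equation}

\begin{lem}\label{approx}
There are real profiles $a_k$, independent of $\e$ and with harmonics $|j|\le k$, such that
\begin{equation}\label{a12}
a_1=2A\cos\theta,\qquad a_2=-A^2+\tfrac{10}3A^2\cos2\theta+(\text{harmonics }\pm1),
\end{equation}
and such that, for $a:=\sum_{k=1}^M\e^ka_k$, the residual $R:=a_t+\p_y((K-c)a+\frac12a^2)$ is an $O(\e^{M+1})$ profile.
\end{lem}

\begin{proof}
We look for a formal solution $U=\sum_jU_je^{ij\theta}$ with $U_j=\sum_k\e^kU_{j,k}$ and $U_{-j}=\overline{U_j}$. The coefficients will lie in the algebra $\mathcal S_*$ of Schwartz functions satisfying $V(-X)=\overline{V(X)}$. The $j$-th harmonic of the left side of \eqref{mov} is $-i(j+\e D_X)\{m_j(\e D_X)U_j-\frac12(U^2)_j\}$, where
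\[
m_j(\zeta):=\frac{j\Omega}{j+\zeta}+c-K(j+\zeta)\quad(j\ne0),\qquad m_0(\zeta):=c-K(\zeta).
\]
It therefore suffices to solve
\begin{equation}\label{formal}
m_j(\e D_X)U_j=\tfrac12(U^2)_j\qquad(j\ge0)
\end{equation}
in formal power series of $\e$. The Taylor coefficients of $m_j(\e D_X)$ are real polynomials in $D_X$, so they preserve $\mathcal S_*$. The leading terms are $-1$ for $j=0$, $\frac{\e^2}4(1-\p_X^2)$ for $j=1$, and $\frac12-\frac1{1+j^2}\neq0$ for $j\ge2$.

Take $U_{\pm1,1}=A$ and $U_{j,1}=0$ otherwise. The order $\e^2$ gives $U_{0,2}=-A^2$ and $U_{2,2}=\frac53A^2$. The order $\e^3$ for $j=1$ is $\frac14(A-A'')=\frac23A^3$, which holds.

Let $k\ge2$. Suppose that $U_{1,l}$ has been chosen for $l<k$, and $U_{j,l}$ for $j\ne\pm1$ and $l\le k$. Put $V:=U_{1,k}$, and let dots stand for known elements of $\mathcal S_*$. The order $\e^{k+1}$ determines $U_{j,k+1}$ for $3\le j\le k+1$ and gives
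\[
U_{0,k+1}=-2A\re V+\cdots,\qquad U_{2,k+1}=\tfrac{10}3AV+\cdots.
\]
The order $\e^{k+2}$ for $j=1$ then reads $\frac14(V-V'')=A^2(\frac43V+\frac23\overline V)+\cdots$, that is,
\[
L_+\re V+iL_-\im V=f\in\mathcal S_*.
\]
Here $\re f$ is even and $\im f$ is odd, while $A'$ is odd and $A$ is even. So there is a unique solution $V\in\mathcal S_*$, and the induction continues. Truncating the series and applying Taylor's formula to $K(j+\e D_X)$, we obtain the claim.
\end{proof}

From now on $U_j$ denotes the $j$-th coefficient of $a$. Define
\[
\cT:=\p_t+(a-c)\p_y,\qquad\lambda:=\sqrt3,\qquad X_*:=\operatorname{artanh}(1/\sqrt3).
\]
A direct computation gives
\begin{equation}\label{Xstar}
3A(X_*)^2=\tfrac32,\qquad\max_{X\in\R}(-3AA')=-3(AA')(X_*)=\tfrac\lambda2.
\end{equation}
The next lemma shows that $X_*$ is a trapping point.

\begin{lem}\label{trap}
Let $\dot Y=(a-c+w)(Y,t)$ on $[0,T]$, where $|w|\le\e^3$ and $Y(0)=X_*/\e$. Then $|\e Y(t)-X_*|\le C\e$ on $[0,T]$, with $C$ independent of $T$.
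\end{lem}

\begin{proof}
Put $\Phi:=X+4\e^2A\sin\theta+\e^3\phi_3$, where $\phi_3$ is a profile. Then
\[
\cT\Phi=\e^3\bigl(a_2+2a_1^2-\tfrac32-\tfrac12\p_\theta\phi_3\bigr)+O(\e^4).
\]
The zeroth harmonic of $a_2+2a_1^2$ is $3A^2$. We choose $\phi_3$ so as to remove the other harmonics. Since $\p_y\Phi=O(\e)$, we obtain
\[
\frac d{dt}\Phi(Y,t)=\e^3\bigl(3A(\Phi)^2-\tfrac32\bigr)+O(\e^4).
\]
By \eqref{Xstar}, the function $3A^2-\frac32$ vanishes at $X_*$ and has derivative $-\lambda$ there. Hence the interval $|\Phi-X_*|\le C\e$ is forward invariant if $C$ is large.
\end{proof}

The operator obtained by linearizing \eqref{mov} at $a$ is
\[
\cL:=-\p_y\circ(K-c+a),\qquad\cL^*=-\cL-a_y.
\]
We set $e_1:=\e^{-1/2}\p_\theta a$ and $e_2:=\e^{-1/2}\p_Xa$. Their Gram matrix tends to a positive diagonal matrix as $\e\to0$. Differentiating the definition of $R$, and integrating $\p_\theta(a^2)$ and $\p_X(a^2)$ in $y$, we find
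\begin{equation}\label{ker}
\|(\p_t-\cL)e_i\|\le C\e^M,\qquad\la a,e_i\ra=O(\e^\infty).
\end{equation}
Our energy norm is
\[
\|g\|_E^2:=\int_{\R}\bigl(\e^2+\min\{1,(|\xi|-1)^2\}\bigr)|\hat g(\xi)|^2d\xi.
\]
Thus $\e\|g\|\le\|g\|_E\le2\|g\|$, and the two norms are equivalent on frequencies at a fixed distance from $\pm1$. We write $g_{\rm hi}$ for the part of $g$ with frequencies $|\xi|\ge13$.

We close this section with the symbolic calculus needed below. A \emph{symbol} is a function $b(X,\xi)=b^\infty(X)+b^-(X,\xi)$, where $b^\infty$ is a Schwartz function and
\[
|\p_X^k\p_\xi^lb^-|\le C_{k,l,N}\la X\ra^{-N}\la\xi\ra^{-1-l}\quad\text{for all }k,l,N.
\]
Set $\Op(b):=b(\e y,D)=(2\pi)^{-1/2}\int e^{i\e\zeta y}\hat b(\zeta,D)\,d\zeta$, where the hat refers to $X$. This formula and Taylor's formula give the following standard facts.
\begin{itemize}
\item[(a)] The norm of $\Op(b)$ is at most $C\int\sup_\xi|\hat b(\zeta,\xi)|\,d\zeta$. The operators $\la X\ra\Op(b)$ and $\Op(b)\la X\ra$ are also uniformly bounded.
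\item[(b)] We have $\Op(b)e^{ij\theta}=e^{ij\theta}\Op(b(X,\xi+j))$ and
\[
\Op(b)\Op(\tilde b)\sim\sum_k\frac{(-i\e)^k}{k!}\Op(\p_\xi^kb\,\p_X^k\tilde b).
\]
The remainder after $N$ terms is $\e^N$ times an operator whose order is lower by $N$. The same holds for the Fourier multipliers of order at most one which occur below.
\item[(c)] The operator $e^{ij\theta}\Op(b)$ shifts frequencies by $j$. That is, if $\chi_1,\chi_2$ are bounded and $\supp\chi_1$ has positive distance from $j+\supp\chi_2$, then $\chi_1(D)e^{ij\theta}\Op(b)\chi_2(D)=O(\e^\infty)$. If $\chi_1\in C_c^\infty$, this remains true with a factor $\la X\ra$ on the left.
\end{itemize}

\section{Modified Energy}

In this section, we construct a quadratic form which controls $\|g\|_E$ and grows slowly under the linearized flow. For $j\ne0$, set
\[
d_j(\xi):=\omega(\xi+j)-\omega(\xi)-\tfrac j2.
\]
We have $|\omega|\le\frac12$, with equality only at $\pm1$. Also $d_{-j}(\xi)=-d_j(\xi-j)$ and
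\begin{equation}\label{d1}
d_1(\xi)=-\frac{\xi(\xi+1)(\xi^2+\xi+4)}{2(1+\xi^2)(1+(\xi+1)^2)}.
\end{equation}
Hence every $d_j$ is nonzero outside $\{0,\pm1\}$, and $d_j\to-j/2$ at infinity.

Let $\Gamma_k$ be the union of the intervals $|\xi-j|<1/3$ over the integers $|j|\le k$. Fix a smooth, odd, nondecreasing function $n$ such that
\[
n(\xi)=j\quad\text{if }|\xi-j|\le\tfrac13,\ |j|\le12,\qquad n(\xi)=\xi\quad\text{if }|\xi|\ge13.
\]
Define
\[
m(\xi):=\Omega\frac{n(\xi)}\xi+c-K(\xi),\qquad Q_0:=m(D)-a.
\]
On the low harmonics, $in(D)$ acts as $\p_\theta$, so the first term of $m$ plays the role of the wave action. For a time-dependent operator $B$, put
\[
\cD B:=\p_tB+B\cL+\cL^*B.
\]
Then $\frac d{dt}\la Bg,g\ra=\la(\cD B)g,g\ra$ whenever $g_t=\cL g$. Finally, let $\cC$ be the set of $\chi\in C_c^\infty(\R)$ which vanish near $0,\pm1,\pm2,\pm3$.

\begin{prop}\label{propQ}
There is a uniformly bounded operator $Q=Q(t)$ with the following properties.

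{\rm(i)} $Q=\rho+Q^-$, where $Q^-\p_y$ and $(Q^-)^*\p_y$ are uniformly bounded, $\rho-\Omega-c$ is a real $O(\e)$ profile, and
\begin{equation}\label{rho}
\cT\rho-a_y\rho=-3\e^3AA'+O(\e^4).
\end{equation}

{\rm(ii)} $|\la(Q-Q_0)g,g\ra|\le C\e\|g\|_E^2$ and $\|Qe_i\|+\|Q^*e_i\|\le C\e^9$.

{\rm(iii)} For every $\nu>0$ there is $\chi\in\cC$ such that
\[
\re\la(\cD Q)g,g\ra\le\e^3\Bigl\{\frac\lambda2\|g_{\rm hi}\|^2+(\nu+C_\nu\e)\|g\|_E^2+C_\nu\|\la X\ra^{-1}\chi(D)g\|^2\Bigr\}.
\]
\end{prop}

\begin{proof}
For $1\le k\le5$, let $\cP_k$ be the set of operators $\sum_{|j|\le k}e^{ij\theta}\Op(b_j)$ whose symbols are independent of $\e$ and $t$ and vanish for $\xi\in\Gamma_{12-k}$. By (c), neither the input nor the output of such an operator contains frequencies near $\pm1$, up to $O(\e^\infty)$. Therefore
\begin{equation}\label{flat}
|\la Pg,g\ra|\le C\|g\|_E^2\qquad(P\in\cP_k).
\end{equation}

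\emph{Step 1: expansions.} We have $\cD(K-c+a)=a_t=-\Omega\p_\theta a$ and $\cD(n(D)/D)=-[in(D),a]$. Thus $\cD Q_0=-\Omega([in(D),a]-\p_\theta a)$. By (b), the $j$-th harmonic of this operator has the symbol
\begin{equation}\label{DQ0}
-i\Omega\Bigl\{(n(\xi+j)-n(\xi)-j)U_j+\sum_{l\ge1}\frac{(-i\e)^l}{l!}n^{(l)}(\xi+j)\p_X^lU_j\Bigr\},
\end{equation}
in the asymptotic sense. It vanishes when $\xi$ and $\xi+j$ both lie in $\Gamma_{12}$. Hence $\cD Q_0\in\sum_{k=1}^5\e^k\cP_k+O(\e^6)$.

For $B=\sum_je^{ij\theta}\Op(b_j)\in\cP_k$ we have
\[
\cD B=\p_tB+[\p_y(K-c),B]+a\p_yB-B\p_y\circ a.
\]
The terms of order one cancel, so (b) gives
\begin{equation}\label{DB}
\cD B\in\sum_je^{ij\theta}\Op(id_jb_j)+\sum_{l=1}^{5-k}\e^l\cP_{k+l}+O(\e^{6-k}),
\end{equation}
where $d_0:=0$. Indeed, the terms of order $\e^l$ involve only derivatives of $b_j(X,\xi+j')$ with $|j'|\le l$.

\emph{Step 2: normal form.} Division by $d_j$ with $j\ne0$ preserves the symbols allowed in $\cP_k$. We can therefore choose successively $B_k\in\cP_k$, $k=1,2,3$, without zeroth harmonic, so that for
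\[
Q:=Q_0+\e B_1+\e^2B_2+\e^3B_3
\]
all nonzero harmonics of $\cD Q$ vanish up to the order $\e^3$. By \eqref{DQ0},
\[
B_1=\sum_{j=\pm1}e^{ij\theta}A(X)\beta_j(D),\qquad\beta_j(\xi):=\frac{n(\xi+j)-n(\xi)-j}{2d_j(\xi)}.
\]
The expression \eqref{DQ0} has no zeroth harmonic below the order $\e^3$. The zeroth harmonic of $\cD(\e B_1)$ at the order $\e^2$ is
\[
iA^2\sum_{j=\pm1}\bigl\{(\xi+j)\beta_j(\xi)-(\xi-j)\beta_j(\xi-j)\bigr\}.
\]
It vanishes because $\beta_{-j}(\xi+j)=\beta_j(\xi)$. Thus
\begin{equation}\label{DQ}
\cD Q\in\e^3\Op(r)+\e^4\cP_4+\e^5\cP_5+O(\e^6),
\end{equation}
where $r$ is a symbol vanishing on $\Gamma_9$.

\emph{Step 3: the limit $\xi\to\infty$.} Let $B_k^\infty$ be the profile obtained from $B_k$ by keeping only the parts $b_j^\infty$. Put $\rho:=\Omega+c-a+\sum_k\e^kB_k^\infty$. Then $Q^-:=Q-\rho$ has order $-1$.

In the limit $\xi\to\infty$, the operation $\cD$ becomes $f\mapsto\cT f-a_yf$. This map sends $\Omega+c-a$ to $-\Omega\e\p_Xa$. So the recursion of Step 2 gives $B_1^\infty=0$, $B_2^\infty=-2A'\sin\theta$, and a real $B_3^\infty$. Moreover, $r^\infty$ is the zeroth harmonic of
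\[
-\tfrac12\p_Xa_2+a_1\p_\theta B_2^\infty-(\p_\theta a_1)B_2^\infty.
\]
Hence $r^\infty=AA'-4AA'=-3AA'$. This proves (i).

\emph{Step 4: proof of {\rm(ii)}.} The first bound follows from \eqref{flat}. For $|j|\le12$ and $|\zeta|<1/3$ we have $m(j+\zeta)=m_j(\zeta)$. By \eqref{formal}, $m(D)a-\frac12a^2$ is therefore an $O(\e^{13})$ profile. Differentiating it in $\theta$ or $X$ gives $\|Q_0e_i\|\le C\e^{12}$. Also, $Q_0$ is symmetric.

The $j$-th harmonic of $e_i$ has norm $O(\e^{|j|-1})$. Up to $O(\e^\infty)$, both $B_k$ and $B_k^*$ annihilate the harmonics with $|j|\le12-2k$. The contribution of $\e^kB_k$ or $\e^kB_k^*$ is thus $O(\e^{12-k})$, and (ii) follows.

\emph{Step 5: proof of {\rm(iii)}.} By \eqref{flat}, the last three terms in \eqref{DQ} contribute at most $C\e^4\|g\|_E^2$. Let $L\ge13$. Take a smooth $\vartheta$ with $0\le\vartheta\le1$, $\vartheta=0$ for $|\xi|\le L$, and $\vartheta=1$ for $|\xi|\ge2L$. Split
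\[
r=r^\infty\vartheta^2+r^-\vartheta^2+r(1-\vartheta^2).
\]
Each part vanishes on $\Gamma_9$, so (c) allows us to measure input and output in $\|\cdot\|_E$.

By (b) and \eqref{Xstar}, the first part contributes at most
\[
\la r^\infty\vartheta(D)g,\vartheta(D)g\ra+C_L\e\|g\|_E^2\le\tfrac\lambda2\|g_{\rm hi}\|^2+C_L\e\|g\|_E^2.
\]
By (a), the second part contributes at most $(C/L+C_L\e)\|g\|_E^2$, with $C$ independent of $L$. For the third part, choose $\chi\in\cC$ equal to $1$ on its $\xi$-support. It contributes at most $C_L\|\la X\ra^{-1}\chi(D)g\|\|g\|_E+C_L\e\|g\|_E^2$. Taking $L$ large and using Young's inequality, we obtain (iii).
\end{proof}

Two problems remain. The local term in (iii) has to be controlled, and $m$ is negative for long waves. We deal with both by separating the free waves from the waves bound to the soliton. Fix an even $\chi_0\in C_c^\infty((-\frac34,\frac34))$ with $\chi_0=1$ on $[-\frac23,\frac23]$, and let
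\[
\Lambda:=\p_t+\p_y(K-c),\qquad\text{so that}\qquad\p_t-\cL=\Lambda+\p_y\circ a.
\]
Put $\tilde d_j(\xi):=d_j(\xi-j)$. For $j=\pm1$, formula \eqref{d1} shows that $\tilde d_j$ vanishes only at $0$ and $j$, and that $\tilde d_j'(0)=1$. Since $\omega'(\pm1)=0$, the functions
\[
p_j(\xi):=\frac{\xi}{\tilde d_j(\xi)},\qquad q_j(\xi):=\frac{ip_j(\xi)\,\omega'(\xi-j)}{\tilde d_j(\xi)}
\]
are smooth on $\R\setminus\{j\}$, and $p_j(0)=1$. For $\chi\in\cC\cup\{\chi_0\}$, define
\begin{equation}\label{Z}
Z_\chi:=\chi(D)\Bigl\{1+a+\sum_{j=\pm1}(p_j(D)-1)U_je^{ij\theta}+\e\sum_{j=\pm1}q_j(D)U_j'e^{ij\theta}\Bigr\}.
\end{equation}
This operator is uniformly bounded from $H^{-1}$ to $L^2$. With $F_\chi:=[\Lambda,Z_\chi]-Z_\chi\p_y\circ a$, we have
\begin{equation}\label{Zeq}
\Lambda(Z_\chi g)=F_\chi g+Z_\chi(\p_t-\cL)g.
\end{equation}

\begin{prop}\label{propZ}
For $\chi\in\cC\cup\{\chi_0\}$ we have $\|\la X\ra Z_\chi e_i\|\le C\e^2$. For $\chi\in\cC$,
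\begin{equation}\label{Z1}
\|Z_\chi g-\chi(D)g\|\le C\e\|g\|_E,\qquad\|F_\chi g\|\le C\e^2\|g\|_E.
\end{equation}
Moreover, for every $\nu\in(0,\frac14)$ there is $\chi\in\cC$ such that
\begin{equation}\label{Z2}
\|\la X\ra F_{\chi_0}g\|\le\e^2\bigl\{(C\nu+C_\nu\e)\|g\|_E+C_\nu\|\la X\ra^{-1}\chi(D)g\|\bigr\}.
\end{equation}
\end{prop}

\begin{proof}
If $\chi\in\cC$, then $\chi(D)$ removes the harmonics $|j|\le3$, so $Z_\chi e_i$ is an $O(\e^{7/2})$ profile. The multiplier $\chi_0(D)$ retains only the zeroth harmonic. Since $p_j(0)=1$, the leading term of $Z_{\chi_0}e_i$ is $\e^{3/2}$ times the zeroth harmonic of $\p(a_2+\frac12a_1^2)$, where $\p$ is $\p_\theta$ or $\p_X$. This harmonic vanishes by \eqref{a12}. So $Z_{\chi_0}e_i$ is an $O(\e^{5/2})$ profile, and the first claim follows.

Next, we use (b) to move all multipliers to the left. This gives
\[
F_\chi=\e F_1+\e^2F_2+\e^3F_3+\e^4F_4.
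\]
Here $\la X\ra F_4$ is uniformly bounded. For $k\le3$, $F_k$ is a finite sum of terms $h(D)V(X)e^{ij\theta}$ with $|j|\le k$, $V$ a Schwartz function, and $h$ smooth and supported in $\supp\chi$. We claim:
\begin{itemize}
\item[(A)] $F_1=0$, and $F_2$ has only the harmonics $0,\pm2$.
\item[(B)] The terms of $F_2$ and $F_3$ can be taken with $h(0)=0$, except for some terms of $F_3$ with $j\in\{0,\pm2\}$.
\end{itemize}

Both claims use the formula
\begin{equation}\label{comm}
[\Lambda,Ve^{ij\theta}]=\bigl\{i\tilde d_j(D)V+\e\,\omega'(D-j)V'\bigr\}e^{ij\theta}+O(\e^2).
\end{equation}
For $j=\pm1$, the $j$-th harmonic of $Z_\chi$ is $\chi(D)\{p_j(D)U_j+\e q_j(D)U_j'\}e^{ij\theta}$. By \eqref{comm} and the choice of $p_j$ and $q_j$, its commutator with $\Lambda$ is $\chi(D)\p_y\circ U_je^{ij\theta}+O(\e^3)$. This cancels the $j$-th harmonic of $-\chi(D)\p_y\circ a$. All other contributions to $F_\chi$ are $O(\e^2)$, and at this order they have harmonics $0,\pm2$. This proves (A).

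For (B), we treat the three parts of \eqref{Z} separately. The identity
\[
gKa_y+aKg_y=\p_y(Ka\,Kg-Ka_y\,Kg_y)
\]
and the definition of $R$ give
\[
[\Lambda,1+a]g-(1+a)(ag)_y=Rg+\p_y\bigl\{K(ag)-ag-a^2g-Ka\,Kg+Ka_y\,Kg_y\bigr\}.
\]
So the part $\chi(D)(1+a)$ produces only multipliers which vanish at $0$, up to the negligible term $Rg$. The same is true of the second part, because $p_j(0)=1$. The last part has size $\e^2$. By \eqref{comm}, its commutator with $\Lambda$ contains a factor $\tilde d_j(D)$ or $\omega'(D-j)$, up to $O(\e^4)$, and both symbols vanish at $0$. Its product with $\p_y\circ a$ has size $\e^3$, with harmonics $0,\pm2$ at that order. This proves (B).

Now let $\chi\in\cC$. The term of order $\e$ in $Z_\chi$ has harmonics $\pm1$, and $F_2$ has harmonics $0,\pm2$. By (c), they act only on frequencies away from $\pm1$. For the terms of higher order we use $\e\|g\|\le\|g\|_E$. This gives \eqref{Z1}.

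Finally, let $\chi=\chi_0$. By (c), a term with even $j$ acts only on frequencies away from $\pm1$. Hence $\e^4F_4$ and the exceptional terms in (B) contribute $C\e^3\|g\|_E$. In every other term, split $h=h_1+h_2$, where $h_1$ is supported in $|\xi|\le\nu$ and $h_2$ in $\nu/2\le|\xi|\le3/4$. We can arrange that $|h_1|\le C\nu$ and $|h_1'|\le C$, so that
\[
\|\la X\ra h_1(D)f\|\le C(\nu+\e)\|\la X\ra f\|.
\]
The terms with $h_1$ in $\e^2F_2$ and $\e^3F_3$ therefore contribute at most $(C\nu+C_\nu\e)\e^2\|g\|_E$. The terms with $h_2$ act only on bounded frequencies at distance at least $\nu/3$ from the integers. In them we may replace $g$ by $\chi(D)g$ for a suitable $\chi\in\cC$, up to $O(\e^\infty)\|g\|$. Since $V$ decays rapidly, \eqref{Z2} follows.
\end{proof}

We now combine $Q$ and $Z_{\chi_0}$.

\begin{prop}\label{coer}
There are $C_1,\kappa>0$ such that every real $g\in L^2$ orthogonal to $e_1$ and $e_2$ satisfies
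\begin{equation}\label{E}
\cE(g):=\re\la Qg,g\ra+2\|Z_{\chi_0}g\|^2+C_1\e\la a,g\ra^2\ge\kappa\|g\|_E^2+\tfrac25\|g_{\rm hi}\|^2.
\end{equation}
\end{prop}

\begin{proof}
Normalize $\|g\|_E=1$. Below, $o(1)$ is uniform in $g$ and $t$ as $\e\to0$. By Proposition~\ref{propQ}(ii), we may replace $Q$ by $Q_0$.

We have $m\ge-1$ everywhere and $m>0.49$ for $|\xi|\ge13$. For $\xi\ge\frac23$ we have $n(\xi)\ge1$, and hence
\[
\xi m(\xi)\ge\frac{(\xi-1)^2}{2(1+\xi^2)}+\frac{\e^2}4+c(\xi-1).
\]
Since $m$ is even, it follows that
\begin{equation}\label{mpos}
m+2\chi_0^2\ge\kappa\bigl(\e^2+\min\{1,(|\xi|-1)^2\}\bigr)+\tfrac25{\bf 1}_{|\xi|\ge13}.
\end{equation}

Put $\sigma:=\e^{1/4}$ and decompose
\[
g=g_0+2\re(g_1e^{i\theta})+2\re(g_2e^{2i\theta})+\tilde g.
\]
Here the $\hat g_j$ are supported in $[-\sigma,\sigma]$, and $\tilde g$ has no frequencies within $\sigma$ of $0,\pm1,\pm2$. Then
\[
\|g_0\|+\e\|g_1\|+\|\p_yg_1\|+\|g_2\|+\sigma\|\tilde g\|\le C.
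\]
In particular $\|\p_y(\e Ag_1)\|\le C\e$, so the part of $\e Ag_1$ with frequencies outside $[-\sigma,\sigma]$ has norm $O(\e/\sigma)$. Using \eqref{a12}, (c) and $\e/\sigma^2\to0$, we obtain
\begin{align*}
\la m(D)g,g\ra&=-\|g_0\|^2+\tfrac12\bigl(\e^2\|g_1\|^2+\|\p_yg_1\|^2\bigr)+\tfrac35\|g_2\|^2+\la m(D)\tilde g,\tilde g\ra+o(1),\\
\int ag^2dy&=\e^2\int A^2\bigl(\tfrac{10}3\re(g_1^2)-2|g_1|^2\bigr)dy+4\e\int A\bigl(g_0\re g_1+\re(g_1\overline{g_2})\bigr)dy+o(1),\\
\|Z_{\chi_0}g\|^2&=\|g_0+2\e A\re g_1\|^2+\|\chi_0(D)\tilde g\|^2+o(1).
\end{align*}
In the last line we used $Z_{\chi_0}=\chi_0(D)\{1+\e\sum_{j=\pm1}p_j(D)Ae^{ij\theta}\}+O(\e^2)$ and $p_j(0)=1$.

Write $g_1(y)=\e^{-1/2}(\psi_1+i\psi_2)(\e y)$ with real $\psi_1,\psi_2$. Completing the squares in $g_0$ and $g_2$ gives
\begin{align*}
\la Q_0g,g\ra+2\|Z_{\chi_0}g\|^2={}&\|g_0+2\e A\re g_1\|^2+\tfrac35\bigl\|g_2-\tfrac{10}3\e Ag_1\bigr\|^2+\la(m+2\chi_0^2)(D)\tilde g,\tilde g\ra\\
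&+\tfrac12\la L_+\psi_1,\psi_1\ra+\tfrac12\la L_-\psi_2,\psi_2\ra+o(1),
\end{align*}
where the last two products are taken in the variable $X$. Indeed, the coefficients of $A^2\psi_1^2$ and $A^2\psi_2^2$ are
\[
2-\tfrac{10}3+4-\tfrac{20}3=-4\qquad\text{and}\qquad2+\tfrac{10}3-\tfrac{20}3=-\tfrac43,
\]
and $A^2=\frac34\sech^2X$.

The orthogonality to $e_1$ and $e_2$ gives $\la\psi_2,A\ra=O(\e)$ and $\la\psi_1,A'\ra=O(\e)$. Also, $\e^{1/2}\la a,g\ra=2\la\psi_1,A\ra+O(\e)$. For $C_1$ large, \eqref{wein} therefore controls $\|\psi_1\|_{H^1}^2+\|\psi_2\|_{H^1}^2=\e^2\|g_1\|^2+\|\p_yg_1\|^2$. The two squares then control $g_0$ and $g_2$, and \eqref{mpos} controls $\tilde g$ and $g_{\rm hi}$. This yields \eqref{E}.
\end{proof}

\section{Long Time Estimate for the Perturbation}

In this section, we prove the $L^2$-estimate announced in the introduction. Let $u$ solve \eqref{mov} with $u_0\in H^\infty(\R)$, and set
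\[
w:=u-a,\qquad\eta:=\|w(\cdot,0)\|+\e^{M/2}.
\]
Then
\begin{equation}\label{weq}
w_t=\cL w-ww_y-R.
\end{equation}

\begin{prop}\label{stab}
Let $T\le\e^{-4}$. Suppose that $u$ exists and $\|w(\cdot,t)\|_{L^\infty}\le\e^{12}$ on $[0,T]$. Then
\[
\|w(\cdot,t)\|\le C\e^{-3}\eta\,e^{\frac34\lambda\e^3t},\qquad0\le t\le T.
\]
\end{prop}

\begin{proof}
Write $w=\alpha_1e_1+\alpha_2e_2+g$ with $g$ orthogonal to $e_1$ and $e_2$. Then $|\alpha|+\|g\|\le C\|w\|$ and
\begin{equation}\label{geq}
(\p_t-\cL)g=H-\sum_i\dot\alpha_ie_i,\qquad H:=-ww_y-R-\sum_i\alpha_i(\p_t-\cL)e_i.
\end{equation}
By \eqref{ker}, $\|H\|_{H^{-1}}\le C(\e^{12}\|w\|+\e^M)$. We introduce
\[
G(t):=\sup_{\tau\le t}\|g(\tau)\|_E,\qquad\cR(t):=\eta^2+\e^2G(t)^2+\e^4\int_0^t\|g\|_E^2d\tau.
\]

\emph{Step 1: the parameters.} Differentiating $\la g,e_i\ra=0$ gives
\[
\sum_k\dot\alpha_k\la e_k,e_i\ra=\la g,(\p_t-\cL)e_i-a_ye_i\ra+\la H,e_i\ra.
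\]
The function $a_ye_i$ is the sum of an $O(\e^{3/2})$ profile with even harmonics and an $O(\e^{5/2})$ profile. Hence
\begin{equation}\label{alpha}
|\dot\alpha|\le C\e\|g\|_E+C\|H\|_{H^{-1}}.
\end{equation}
We integrate this, use $t\le\e^{-4}$, and absorb the term $C\e^8\sup_{\tau\le t}\|w(\tau)\|$. For $\tau\le t$ we find
\begin{equation}\label{wG}
\|w(\tau)\|\le C(\eta+\e^{-3}G(t)),\qquad\|H(\tau)\|_{H^{-1}}+\e^{12}\|w(\tau)\|+\e^M\le C\e^8(\eta+\e G(t)).
\end{equation}
Next, $a_t+\cL^*a=R$, so that
\[
\frac d{dt}\la a,w\ra=\la R,w\ra-\la a,R\ra+\tfrac12\la a_y,w^2\ra.
\]
Together with \eqref{ker} and \eqref{wG}, this gives
\begin{equation}\label{s1}
\la a,g\ra^2(t)\le C\cR(t).
\end{equation}

\emph{Step 2: local decay.} Let $\chi\in\cC$ and $z:=Z_\chi g$. By \eqref{Zeq}, \eqref{geq}, \eqref{alpha} and Proposition~\ref{propZ},
\[
\|z\|\le C\|g\|_E,\qquad\|\Lambda z\|\le C\e^2\|g\|_E+C\|H\|_{H^{-1}}.
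\]
Take $\tilde\chi\in C_c^\infty(\R\setminus\{\pm1\})$ equal to $1$ on $\supp\chi$, and put $J:=\arctan(X)\,(\tilde\chi/\omega')(D)$. This operator is bounded, and $[\Lambda,J]=\e\la X\ra^{-2}\tilde\chi(D)+O(\e^2)$. Since $\tilde\chi(D)z=z$, we get
\[
\frac d{dt}\re\la Jz,z\ra\ge\e\|\la X\ra^{-1}z\|^2-C\e^2\|z\|^2-C\|z\|\|\Lambda z\|.
\]
We integrate and multiply by $\e^2$. By \eqref{Z1} and \eqref{wG}, we obtain
\begin{equation}\label{s2}
\e^3\int_0^t\|\la X\ra^{-1}\chi(D)g\|^2d\tau\le C_\chi\cR(t).
\end{equation}

\emph{Step 3: long waves.} On $[-\frac34,\frac34]$, the derivative of $\omega_c(\xi):=\omega(\xi)-c\xi$ is bounded below by a positive constant. Let $f(\cdot,\tau)$ have frequencies in this interval. Then
\begin{equation}\label{kato}
\Bigl\|\int_0^te^{i\tau\omega_c(D)}f(\tau)\,d\tau\Bigr\|\le C\int_{\R}\|f(y,\cdot)\|_{L^2(0,t)}dy\le C\e^{-1/2}\Bigl(\int_0^t\|\la X\ra f\|^2d\tau\Bigr)^{1/2}.
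\end{equation}
To see the first inequality, take the Fourier transform in $y$ and use Minkowski's inequality. Then change the variable $\xi$ to $\omega_c(\xi)$ and apply Plancherel's theorem in $\tau$. The second is the Schwarz inequality.

We apply Duhamel's formula to \eqref{Zeq} with $\chi=\chi_0$. The term $Z_{\chi_0}H$ is estimated in $L^1_tL^2_y$ by \eqref{wG}. For $f=F_{\chi_0}g-\sum_i\dot\alpha_iZ_{\chi_0}e_i$ we use \eqref{kato}. Proposition~\ref{propZ}, \eqref{alpha} and \eqref{s2} then give, for any $\nu\in(0,\frac14)$,
\begin{equation}\label{s3}
\|Z_{\chi_0}g(t)\|^2\le C\nu^2\e^3\int_0^t\|g\|_E^2d\tau+C_\nu\cR(t).
\end{equation}

\emph{Step 4: the main term.} By \eqref{geq},
\[
\frac d{dt}\re\la Qg,g\ra=\re\la(\cD Q)g,g\ra+\re\Bigl\la(Q+Q^*)\Bigl(H-\sum_i\dot\alpha_ie_i\Bigr),g\Bigr\ra.
\]
The term $ww_y$ in $H$ causes no loss of derivatives. Indeed, write $Q=\rho+Q^-$ as in Proposition~\ref{propQ}(i). The operator $Q^-+(Q^-)^*$ absorbs the derivative in $\frac12(w^2)_y$. Moreover,
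\[
\la\rho ww_y,g\ra=-\frac13\int\rho_yw^3dy+\frac12\sum_i\alpha_i\la w^2,(\rho e_i)_y\ra.
\]
Hence, by \eqref{wG},
\[
|\la(Q+Q^*)H,g\ra|\le C(\e^{12}\|w\|+\e^M)\|w\|\le C\e^4(\eta+\e G(t))^2.
\]
By Proposition~\ref{propQ}(ii), the terms with $\dot\alpha_i$ are at most $C\e^9|\dot\alpha|\|g\|$. The time integrals of both errors are bounded by $C\cR(t)$. Proposition~\ref{propQ}(iii) and \eqref{s2} now give
\begin{equation}\label{s4}
\re\la Qg,g\ra(t)\le\e^3\int_0^t\Bigl(\frac\lambda2\|g_{\rm hi}\|^2+\nu\|g\|_E^2\Bigr)d\tau+C_\nu\cR(t).
\end{equation}

\emph{Step 5: conclusion.} Let $\bar\cE(t):=\sup_{\tau\le t}\cE(g(\tau))$. We add \eqref{s1}, \eqref{s3} and \eqref{s4} with the weights in \eqref{E}. Proposition~\ref{coer} then yields
\[
\bar\cE(t)\le\Bigl(\frac54\lambda+C\nu+C_\nu\e\Bigr)\e^3\int_0^t\bar\cE\,d\tau+C_\nu\eta^2+C_\nu\e^2\bar\cE(t).
\]
Choosing first $\nu$ and then $\e$ small, we arrive at
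\[
\bar\cE(t)\le C\eta^2+\frac32\lambda\e^3\int_0^t\bar\cE\,d\tau.
\]
By Gronwall's inequality, $G(t)\le C\eta e^{\frac34\lambda\e^3t}$. The proposition follows from \eqref{wG}.
\end{proof}

\section{Wave Breaking}

In this last section, we compare Proposition~\ref{stab} with the growth of $w$ along the trapped characteristic. We keep the notation $w$ and $\eta$ of Section 5. The following criterion says that any small perturbation of $a$ which is concentrated at the trapping point leads to breaking.

\begin{prop}\label{crit}
Let $M\ge50$, and let $\e$ be sufficiently small depending on $M$. Suppose that $u_0\in H^\infty(\R)$ satisfies
\[
u_0'\le1,\qquad\eta\le\e^{25},\qquad|w(X_*/\e,0)|\ge\e^{-12}\eta.
\]
Then $T^*(u_0)\le M\e^{-3}\log(1/\e)$, and $\|w(\cdot,t)\|_{L^\infty}\le\e^{12}$ for $t<T^*(u_0)$.
\end{prop}

\begin{proof}
Define $T>0$ by $\eta e^{\frac34\lambda\e^3T}=\e^{24}$. Since $\eta\ge\e^{M/2}$, we have $T\le M\e^{-3}\log(1/\e)\le\e^{-4}$.

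We first note that every $f\in C^1\cap L^2$ with $f'\le3$ satisfies
\begin{equation}\label{ole}
\|f\|_{L^\infty}^3\le9\|f\|^2.
\end{equation}
Indeed, if $f(y_0)=h>0$, then $f(y_0-y)\ge h-3y$ for $y\ge0$. A negative value is treated in the same way, looking to the right of $y_0$.

By \eqref{ole}, $\|w(\cdot,0)\|_{L^\infty}<\e^{12}$. As long as $t\le T$, $t<T^*$ and $\|w\|_{L^\infty}\le\e^{12}$, we have $|u|\le1$, and so $w_y\le3$ by \eqref{upper}. Proposition~\ref{stab} gives $\|w\|\le C\e^{21}$, and \eqref{ole} gives
\begin{equation}\label{sup}
\|w(\cdot,t)\|_{L^\infty}\le C\e^{14}.
\end{equation}
By continuity, \eqref{sup} and the conclusion of Proposition~\ref{stab} hold on all of $[0,T]\cap[0,T^*)$.

Suppose that $T^*>T$. Let $Y(t)$ be the characteristic of $u$ starting from $X_*/\e$, and put $f(t):=(\rho w)(Y(t),t)$. By \eqref{weq},
\[
\dot f=(\cT\rho-a_y\rho+w\rho_y)w-\rho\,(Kw_y+R),
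\]
with the right side evaluated at $(Y(t),t)$. We use Lemma~\ref{trap}, \eqref{rho}, \eqref{Xstar} and $\rho=\frac12+O(\e)$. We also use $\|Kw_y\|_{L^\infty}\le\frac12\|w\|$ and Proposition~\ref{stab}. It follows that
\[
\dot f=(\lambda+O(\e))\e^3f+O\bigl(\e^{-3}\eta e^{\frac34\lambda\e^3t}\bigr).
\]
The coefficient of $f$ is at least $\frac78\lambda\e^3$, and $|f(0)|\ge\frac13\e^{-12}\eta$. Variation of constants therefore gives
\[
|f(T)|\ge e^{\frac78\lambda\e^3T}\bigl(|f(0)|-C\e^{-6}\eta\bigr)\ge\tfrac14\e^{-12}\eta\,e^{\frac34\lambda\e^3T}=\tfrac14\e^{12}.
\]
This contradicts \eqref{sup}. Hence $T^*\le T$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main1}]
Fix an integer $N\ge26s$ and put $M:=2N+26$. Take $\phi\in C_c^\infty(\R)$ equal to $1$ near the origin, and define
\[
\varphi(x):=\phi(\e^2x)\,a(x,0)+\e^N\phi\Bigl(\frac{x-X_*/\e}{\e^{26}}\Bigr).
\]
The function $(1-\phi(\e^2x))a(x,0)$ is $O(\e^\infty)$ in every Sobolev space and vanishes at $X_*/\e$. The second term of $\varphi$ has $L^2$-norm $O(\e^{N+13})$ and $H^s$-norm $O(\e^{N+13-26s})$. Therefore
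\[
\|\varphi\|_{H^s}\le C_0\e^{1/2},\qquad\eta\le C\e^{N+13},\qquad w(X_*/\e,0)=\e^N.
\]
For small $\e$, all assumptions of Proposition~\ref{crit} hold. We obtain $T^*(\varphi)\le M\e^{-3}\log(1/\e)$, and $\|u\|_{L^\infty}\le C\e$ up to this time. It remains to take $\e:=(\delta/C_0)^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main2}]
Convergence in $H^s$ implies the assumptions of Lemma~\ref{usc}. Hence the set where $T^*<\infty$ is open.

Let $u_0\in H^s(\R)$, and let $\varphi$ be given by Theorem~\ref{main1}. The sequence $u_0(\cdot+k)+\varphi$ is bounded in $L^2\cap L^\infty$ and converges to $\varphi$ in $L^2_{\rm loc}$ as $k\to\infty$. By translation invariance and Lemma~\ref{usc},
\[
T^*\bigl(u_0+\varphi(\cdot-k)\bigr)\le T^*(\varphi)+1
\]
for all large $k$. The perturbation $\varphi(\cdot-k)$ has the required properties, and density follows.
\end{proof}

\end{document}
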